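\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\p}{{p(x)}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[An energy proof of the equivalence]{An energy proof of the
equivalence of viscosity supersolutions and $\p$-superharmonic functions}
\author{Claude}
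\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35J92, Secondary 35D40, 31C45}

\begin{abstract}
We give a short proof of the theorem of Juutinen, Lukkari and Parviainen
that the viscosity supersolutions of
\[
-\diver(\abs{Du}^{\p-2}Du)=0,
\]
where $p\in C^1$ and $1<\p<\infty$, are exactly the $\p$-superharmonic
functions. The point is that the infimal convolutions of a viscosity
supersolution are superminimizers of the energy up to a factor tending to
one. The proof needs neither the maximum principle for semicontinuous
functions nor gradient estimates for weak solutions, and it treats the
singular and degenerate cases together.
\end{abstract}

\maketitle

\section{Introduction}

Equations with nonstandard growth arise from variational integrals whose
growth rate changes from point to point. The basic example is the
$\p$-Laplace equation
\begin{equation}\label{eq:main}
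-\Delta_\p u:=-\diver(\abs{Du}^{\p-2}Du)=0.
\end{equation}
When $p$ is continuously differentiable, a supersolution of
\eqref{eq:main} can be defined by comparison with weak solutions, as in
potential theory, or by smooth functions touching from below, as in
viscosity theory. Juutinen, Lukkari and Parviainen \cite{JLP} proved that
the two definitions give the same lower semicontinuous functions. Their
theorem extends the result of Juutinen, Lindqvist and Manfredi \cite{JLM}
for constant $p$. Our aim is to prove it, under the same hypotheses, by
simpler means.

The difficult half is that a viscosity supersolution $v$ stays above every
weak solution $h$ that it dominates on the boundary. In \cite{JLP}, $h$ is
approximated by solutions of $-\Delta_\p h_\eps=-\eps$. These must be shown
to converge locally uniformly, and their local Lipschitz continuity is
taken from regularity theory. They are then compared with $v$ by means of
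the maximum principle for semicontinuous functions \cite{CIL} and estimates
for matrix square roots.

For constant $p$, Julin and Juutinen \cite{JJ} found a more direct proof by
infimal convolution; compare Ishii \cite{Ishii} for linear equations. Their
argument uses translation invariance, and its adaptations to variable
exponents bring the maximum principle for semicontinuous functions back in.
Siltakoski \cite{Sil} treats the normalized $\p$-Laplacian in this way, and
passes to the limit by proving strong convergence of the gradients. Medina
and Ochoa \cite{MO} treat \eqref{eq:main} with a right hand side, using the
matrix estimates of \cite{JLP}. They assume that the supersolution is
locally Lipschitz, or continuous if $\sup p<2$. The preprint \cite{FF}
relies on the assertion that infimal convolutions are exact supersolutions
of \eqref{eq:main}, which fails in general; see Remark~\ref{rem:error}.

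We also start from infimal convolutions $w_j\uparrow v$, but we never pass
to the limit in the equation. With $J(u,E)=\int_E(1+\abs{Du}^\p/\p)\ud x$,
we show that
\begin{equation}\label{eq:intro}
J(w_j,\{g>w_j\})\le\lambda_j\,J(g,\{g>w_j\}),\qquad \lambda_j\to1,
\end{equation}
for competitors $g$ with a fixed upper bound that lie below $w_j$ near the
boundary. For $g=h$, this says that $\min\{h,w_j\}$ is a minimizing
sequence for the problem whose only minimizer is $h$. Hence $v\ge h$ almost
everywhere. Taking a cone for $g$ removes the exceptional null set, a step
that is needed because $v$ is only semicontinuous.

Two observations make \eqref{eq:intro} easy to prove. First, the dependence
on $x$ can be handled by an explicit test function, obtained by stretching
the Taylor polynomial of $w_j$ in the direction of its gradient. Second,
the resulting error need not be uniformly small. It is a small multiple of
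the energy density, so it affects only the factor $\lambda_j$. This is why
no Lipschitz bound is required. Apart from basic properties of the function
spaces, the difficult half uses only Aleksandrov's theorem and the Sobolev
inequality.

Several ingredients are borrowed. The kernel $\abs z^q$ with large $q$, and
the use of mollification and Fatou's lemma, come from \cite{JJ}. The
weights $\sqrt{p-1}$ behind our stretching factor occur in
\cite[Section~8]{JLP} and \cite{Sil}, where they are inserted in the matrix
inequality of \cite{CIL}. Inequality \eqref{eq:intro} is a
quasisuperminimizing property in the spirit of \cite{GG,KM}, and the level
set argument that we apply to it is classical \cite[Chapter~2]{LU}. The
easy half of the theorem is proved by the usual lifting argument, as in
\cite{JLM,JLP}.

\tableofcontents

\section{The space $W^{1,\p}$ and the energy}

Throughout, $\Om\subset\R^n$ is bounded and open, $p\in C^1(\R^n)$, and
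\[
1<p^-:=\inf_\Om p\le\sup_\Om p<\infty.
\]
For an open set $U\subset\Om$, the space $W^{1,\p}(U)$ consists of the
weakly differentiable functions with
$\int_U(\abs u^\p+\abs{Du}^\p)\ud x<\infty$. We use the following standard
facts, see \cite{DHHR}. With the Luxemburg norm, this is a reflexive Banach
space, closed under $\max$ and $\min$, in which a set is bounded exactly
when the above integrals are bounded on it. The closure $W^{1,\p}_0(U)$ of
$C_0^\infty(U)$ contains all compactly supported elements of $W^{1,\p}(U)$,
is closed under taking positive parts, and supports the Poincar\'e
inequality.

We write
\[
F(x,\xi)=1+\frac{\abs\xi^\p}{\p},\qquad A(x,\xi)=\abs\xi^{\p-2}\xi,\qquad
J(u,E)=\int_EF(x,Du)\ud x.
\]
Young's inequality gives $\abs\xi\le F(x,\xi)$, and strict convexity gives
\begin{equation}\label{eq:convex}
F(x,\xi)-F(x,\eta)\ge A(x,\eta)\cdot(\xi-\eta),
\end{equation}
with equality only for $\xi=\eta$. Reflexivity and convexity also give
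lower semicontinuity in the following form. If $u_j\in W^{1,\p}(U)$ are
uniformly bounded, $u_j\to u$ pointwise and $\sup_jJ(u_j,U)<\infty$, then
\begin{equation}\label{eq:lsc}
u_j\rightharpoonup u\ \text{ in }W^{1,\p}(U)\qquad\text{and}\qquad
J(u,U)\le\liminf_{j\to\infty}J(u_j,U).
\end{equation}

\section{Three notions of solutions}

The definitions below are those of \cite{JLP}. In each of them, the
corresponding ``sub'' notion is obtained by changing the sign of the
function, and a solution is both a supersolution and a subsolution.

\begin{definition}
We call $u\in W^{1,\p}_\loc(U)$ a \emph{weak supersolution} in $U$ if
$\int_UA(x,Du)\cdot D\vp\ud x\ge0$ whenever $0\le\vp\in C_0^\infty(U)$.
\end{definition}

Two elementary facts will be used.
\begin{enumerate}
\item[(W1)] For $g\in W^{1,\p}(U)$, the class $g+W_0^{1,\p}(U)$ contains a
weak solution, by the direct method. Any weak solution $h$ in this class is
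the only minimizer of $J(\cdot,U)$ there, as one sees by integrating
\eqref{eq:convex} with $\eta=Dh$.
\item[(W2)] If $u_1,u_2\in W^{1,\p}(U)$ are a weak subsolution and a weak
supersolution, and $(u_1-u_2)_+\in W^{1,\p}_0(U)$, then $u_1\le u_2$ almost
everywhere. Indeed, test with $(u_1-u_2)_+$ and use the strict monotonicity
of $A(x,\cdot)$.
\end{enumerate}
Every weak solution has a continuous representative \cite{Alk,FZ}. This is
the only regularity result that we quote, and it is not used in the
difficult half of the proof.

\begin{definition}
Let $v\colon\Om\to(-\infty,\infty]$ be lower semicontinuous and finite
almost everywhere.
\begin{enumerate}
\item We call $v$ \emph{$\p$-superharmonic} if, for every open
$D\Subset\Om$ and every weak solution $h\in C(\ol D)$ in $D$, the
inequality $h\le v$ on $\partial D$ implies $h\le v$ in $D$.
\item We call $v$ a \emph{viscosity supersolution} if
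$\Delta_\p\vp(x_0)\le0$ whenever $\vp\in C^2(\Om)$, $\vp(x_0)=v(x_0)$,
$\vp<v$ in $\Om\setminus\{x_0\}$, and $D\vp(x_0)\ne0$.
\end{enumerate}
\end{definition}

Where $D\vp\ne0$, we have
$\Delta_\p\vp=\abs{D\vp}^{\p-2}N(x,D\vp,D^2\vp)$ with
\[
N(x,\eta,X)=\tr X+(\p-2)\,Xe\cdot e+\log\abs\eta\;Dp(x)\cdot\eta,
\qquad e=\frac{\eta}{\abs\eta}.
\]
Since $p>1$, the function $N$ is increasing in the symmetric matrix $X$.

Let $v$ be a viscosity supersolution. If $v(y)<\infty$ and $\eta\neq0$,
then
\begin{equation}\label{eq:jet}
v(y+\xi)\ge v(y)+\eta\cdot\xi+\tfrac12Y\xi\cdot\xi+o(\abs\xi^2)
\quad\Longrightarrow\quad N(y,\eta,Y)\le0.
\end{equation}
To see this, replace $Y$ by $Y-\delta I$, glue the polynomial by a cutoff
to any smooth function lying strictly below $v$, and let $\delta\to0$.
Also, $\min\{v,M\}$ is a viscosity supersolution for every constant $M$. A
function touching it at $x_0$ touches $v$ if $v(x_0)\le M$, and has zero
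gradient at $x_0$ otherwise.

\section{Equivalence of the two classes of supersolutions}

The following are Theorem 4.1 and Corollary 4.2 of \cite{JLP}.

\begin{theorem}\label{thm:main}
The viscosity supersolutions of \eqref{eq:main} in $\Om$ are precisely the
$\p$-superharmonic functions in $\Om$.
\end{theorem}

\begin{corollary}\label{cor:main}
The viscosity solutions of \eqref{eq:main} are precisely the continuous
representatives of its weak solutions.
\end{corollary}

The corollary is proved in Section~\ref{sec:application}. We begin with the
easy half of the theorem.

\begin{proof}[Proof that $\p$-superharmonic functions are viscosity
supersolutions]
Let $v$ be $\p$-superharmonic, and suppose that an admissible test function
$\vp$ at $x_0$ has $\Delta_\p\vp(x_0)>0$. Put
$\psi=\vp+a(r^2-\abs{x-x_0}^2)$. Choosing first $a$ large and then $r$
small, we arrange that $D\vp$ and $D\psi$ do not vanish and that
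$\Delta_\p\vp>0>\Delta_\p\psi$ in $B=B(x_0,r)\Subset\Om$.

Let $h\in\vp+W_0^{1,\p}(B)$ be the weak solution, taken continuous in $B$.
By (W2), $\vp\le h\le\psi$, so $h$ extends continuously to $\ol B$ with
$h=\vp$ on $\partial B$. For some $m>0$ we have $v\ge\vp+m=h+m$ on
$\partial B$. Hence $v\ge h+m\ge\vp+m$ in $B$, which is false at $x_0$.
\end{proof}

The other half follows from the next proposition, which is proved in
Sections~\ref{sec:lemmas} and~\ref{sec:energy}.

\begin{proposition}\label{prop:energy}
Let $D\Subset\Om$ be open, and let $v$ be a viscosity supersolution with
$0\le v\le M$ in a neighborhood of $\ol D$. There are Lipschitz functions
$0\le w_1\le w_2\le\cdots$ converging to $v$ at every point of $\ol D$, and
numbers $\lambda_j\in[1,2]$ tending to $1$, such that
\begin{equation}\label{eq:energy}
J(w_j,E)\le\lambda_jJ(g,E),\qquad E=\{x\in D\colon g(x)>w_j(x)\},
\end{equation}
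whenever $g\in W^{1,\p}_\loc(D)\cap C(D)$, $g\le M$ and $E\Subset D$.
\end{proposition}

\begin{proof}[Proof that viscosity supersolutions are $\p$-superharmonic]
Let $v$ be a viscosity supersolution, and let $h\in C(\ol D)$ be a weak
solution in $D\Subset\Om$ with $h\le v$ on $\partial D$. Subtracting an
arbitrarily small constant from $h$, we may assume that $h<v$ on
$\partial D$. Adding a constant to both functions and truncating $v$, we
may also assume that $0\le v\le M$ near $\ol D$ and $h<M$.

Take $w_j$ from Proposition~\ref{prop:energy}. The compact sets
$\{h\ge w_j\}$ decrease to $\{h\ge v\}$, which does not meet $\partial D$.
After discarding finitely many $j$, they all lie in one open set
$U\Subset D$. In particular, $v>h$ in $D\setminus U$.

\emph{Step 1: $v\ge h$ almost everywhere.} The functions
$u_j=\min\{h,w_j\}$ belong to $h+W_0^{1,\p}(U)$ and converge pointwise to
$u=\min\{h,v\}$. By \eqref{eq:energy} with $g=h$,
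\[
J(u_j,U)=J(w_j,E)+J(h,U\setminus E)\le\lambda_jJ(h,U).
\]
By \eqref{eq:lsc}, $u\in h+W_0^{1,\p}(U)$ and $J(u,U)\le J(h,U)$. So $u=h$
almost everywhere in $U$, by (W1).

\emph{Step 2: $v\ge h$ everywhere.} Suppose that $v(x_0)<c<h(x_0)$ for some
$x_0\in D$, so that $0<c<M$. Choose $B=B(x_0,\rho)\Subset D$ in which
$h>c$, and put
\[
g(x)=c\,\bigl(1-\abs{x-x_0}/\rho\bigr),\qquad \vp_j=(g-w_j)_+.
\]
The functions $\vp_j$ are Lipschitz and vanish outside $B$. By Step 1,
$g\le v$ almost everywhere, so $\int\vp_j\ud x\to0$ by dominated
convergence.

Fix $j$, and for $t\ge0$ let $E_t=\{\vp_j>t\}$. Below, $C$ is independent
of $j$ and $t$. Applying \eqref{eq:energy} to $g-t$ and using
$\abs\xi\le F(x,\xi)$, we get
\[
\int_{E_t}\abs{D\vp_j}\ud x\le J(g,E_t)+J(w_j,E_t)\le3J(g,E_t)
\le C\abs{E_t}.
\]
H\"older's inequality and the Sobolev inequality in $W^{1,1}(\R^n)$ give
\[
f(t):=\int(\vp_j-t)_+\ud x\le C\abs{E_t}^{1/n}\int_{E_t}\abs{D\vp_j}\ud x
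\le C\abs{E_t}^{(n+1)/n}.
\]
The function $f$ is Lipschitz, and $f'(t)=-\abs{E_t}$ almost everywhere.
Hence $(f^{1/(n+1)})'\le-1/C$ almost everywhere on $(0,\max\vp_j)$.
Integrating over this interval, we obtain
\[
0<c-v(x_0)\le\vp_j(x_0)\le\max\vp_j
\le C\Bigl(\int\vp_j\ud x\Bigr)^{1/(n+1)}.
\]
The right hand side tends to zero, a contradiction.
\end{proof}

\section{Two lemmas for infimal convolutions}\label{sec:lemmas}

Let $v$, $D$ and $M$ be as in Proposition~\ref{prop:energy}, and let
$K\subset\Om$ be a compact neighborhood of $\ol D$ on which $0\le v\le M$.
Fix $q>2$ so large that
\[
\alpha:=p^--1-\frac1{q-1}>0.
\]
For $\eps>0$ and $x\in\R^n$, define
\[
w(x)=v_\eps(x)=\min_{y\in K}\bigl(v(y)+\Phi(x-y)\bigr),\qquad
\Phi(z)=\frac{\abs z^q}{q\eps}.
\]
For $x\in\ol D$ we have $0\le w(x)\le v(x)$, so every minimizing point $y$
satisfies $\abs{x-y}\le r:=(q\eps M)^{1/q}$. We take $\eps$ so small that
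these points are interior to $K$. By lower semicontinuity,
$v_\eps\uparrow v$ on $\ol D$ as $\eps\downarrow0$.

On a ball containing $K$, the function $w$ is a minimum of functions whose
Hessians are bounded above by a common matrix $\Lambda I$, with $\Lambda$
depending on $\eps$. Thus $w-\Lambda\abs x^2/2$ is concave there, and $w$
is Lipschitz near $\ol D$. By Aleksandrov's theorem
\cite[Theorem~A.2]{CIL}, at almost every $x\in D$ there is an expansion
\begin{equation}\label{eq:taylor}
w(x+\xi)=w(x)+\eta\cdot\xi+\tfrac12X\xi\cdot\xi+o(\abs\xi^2),
\qquad\eta=Dw(x).
\end{equation}

\begin{lemma}\label{lem:pointwise}
There are constants $C_\eps$ and $\sigma_\eps\ge0$, with $\sigma_\eps\to0$
as $\eps\to0$, such that the following holds. If \eqref{eq:taylor} is valid
at $x\in D$ with $\eta\ne0$, and $e=\eta/\abs\eta$, then
\[
Xe\cdot e\le C_\eps\abs\eta^{1-\frac1{q-1}}\qquad\text{and}\qquad
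\abs\eta^{\p-2}N(x,\eta,X)\le\sigma_\eps F(x,\eta).
\]
\end{lemma}

\begin{proof}
Let $y$ be a minimizing point for $x$, and let $z=x-y$. The function
$v(y)+\Phi(\cdot-y)$ touches $w$ from above at $x$, so $\eta=D\Phi(z)$ and
$X\le D^2\Phi(z)$. Hence $z=\abs ze$, $\abs\eta=\abs z^{q-1}/\eps$, and
\[
Xe\cdot e\le\kappa:=D^2\Phi(z)e\cdot e=(q-1)\frac{\abs\eta}{\abs z}.
\]
This is the first claim.

For the second, we move $y$ by $\xi$ and $x$ by $T\xi$, where
\[
T\xi=\xi+\tau(\xi\cdot e)e,\qquad 1+\tau=\sqrt{\frac{p(x)-1}{p(y)-1}}.
\]
The definition of $w$ and the expansion \eqref{eq:taylor} give, for small
$\xi$,
\begin{align*}
v(y+\xi)&\ge w(x+T\xi)-\Phi\bigl(z+\tau(\xi\cdot e)e\bigr)\\
&=v(y)+\eta\cdot\xi+\tfrac12Y\xi\cdot\xi+o(\abs\xi^2),
\end{align*}
where $Y\xi\cdot\xi=XT\xi\cdot T\xi-\kappa\tau^2(\xi\cdot e)^2$. The
quadratic forms $X$ and $Y$ agree on $e^\perp$, and by the choice of
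$\tau$,
\[
(p(y)-1)\,Ye\cdot e=(p(x)-1)\,Xe\cdot e-(p(y)-1)\kappa\tau^2.
\]
Therefore
\[
N(x,\eta,X)=N(y,\eta,Y)+(p(y)-1)\kappa\tau^2
+\log\abs\eta\,\bigl(Dp(x)-Dp(y)\bigr)\cdot\eta.
\]
The first term on the right is nonpositive by \eqref{eq:jet}. Since $p$ is
Lipschitz on $K$ and $p^->1$, we have $\abs\tau\le C\abs z$, so the second
term is at most $Cr\abs\eta$. Here and below $C$ depends only on $p$, $q$
and $K$. If $\omega$ is the modulus of continuity of $Dp$ on $K$, it
follows that
\[
\abs\eta^{\p-2}N(x,\eta,X)
\le C\bigl(r+\omega(r)\bigr)\abs\eta^{\p-1}
\bigl(1+\bigl|\log\abs\eta\bigr|\bigr).
\]
Finally, $\abs\eta^{\p-1}(1+|\log\abs\eta|)$ is bounded for
$\abs\eta\le1$, and is at most $\abs\eta^\p$ for $\abs\eta\ge1$. So we may
take $\sigma_\eps=C(r+\omega(r))$.
\end{proof}

Next we integrate this pointwise inequality.

\begin{lemma}\label{lem:weak}
If $\vp\in W^{1,1}(D)$ is nonnegative and has compact support in $D$, then
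\[
-\int_DA(x,Dw)\cdot D\vp\ud x\le\sigma_\eps\int_DF(x,Dw)\,\vp\ud x.
\]
\end{lemma}

\begin{proof}
As $Dw$ is bounded, we may assume that $\vp$ is smooth. Let $\chi$ be a
smooth nondecreasing function with $\chi=0$ on $[0,1]$ and $\chi=1$ on
$[2,\infty)$. For $0<\delta<1/2$, the field
$A_\delta(x,\eta)=\chi(\abs\eta/\delta)A(x,\eta)$ is of class $C^1$. For
smooth $u$ we have $\diver A_\delta(x,Du)=H(x,Du,D^2u)$, where
\[
H(x,\eta,X)=\chi\Bigl(\frac{\abs\eta}\delta\Bigr)\abs\eta^{\p-2}N(x,\eta,X)
+\frac1\delta\,\chi'\Bigl(\frac{\abs\eta}\delta\Bigr)\abs\eta^{\p-1}Xe\cdot e
\]
and $H=0$ for $\abs\eta\le\delta$. The function $H$ is continuous, and
nondecreasing in $X$. Its second term vanishes unless
$\delta\le\abs\eta\le2\delta$. Thus Lemma~\ref{lem:pointwise} gives
\begin{equation}\label{eq:H}
H(x,\eta,X)\le\sigma_\eps F(x,\eta)+C_\eps'\delta^\alpha
\end{equation}
at every point $x\in D$ where \eqref{eq:taylor} holds, including those with
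$\eta=0$.

Let $u_k$ be the standard mollification of $w$ at scale $1/k$. Where
\eqref{eq:taylor} holds, $(Du_k(x),D^2u_k(x))\to(\eta,X)$, since the
remainder contributes $o(k^{i-2})$ to the derivatives of order $i$. In $D$,
the gradients $Du_k$ are uniformly bounded and $D^2u_k\le\Lambda I$, so
$H(x,Du_k,D^2u_k)$ is bounded above uniformly in $k$. Integration by parts,
Fatou's lemma and \eqref{eq:H} now yield
\begin{align*}
-\int_DA_\delta(x,Dw)\cdot D\vp\ud x
&=\lim_{k\to\infty}\int_DH(x,Du_k,D^2u_k)\,\vp\ud x\\
&\le\int_D\bigl(\sigma_\eps F(x,Dw)+C_\eps'\delta^\alpha\bigr)\vp\ud x.
\end{align*}
Letting $\delta\to0$ completes the proof.
\end{proof}

\section{The energy inequality}\label{sec:energy}

It remains to combine Lemma~\ref{lem:weak} with convexity.

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Let $w=v_\eps$. Suppose that $g\in W^{1,\p}_\loc(D)\cap C(D)$, $g\le M$ and
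$E=\{g>w\}\Subset D$. Then $\vp=(g-w)_+$ is admissible in
Lemma~\ref{lem:weak}, and $\vp\le M$. By \eqref{eq:convex},
\[
J(w,E)-J(g,E)\le-\int_DA(x,Dw)\cdot D\vp\ud x\le M\sigma_\eps\,J(w,E).
\]
Choose $\eps_j\downarrow0$ with $M\sigma_{\eps_j}\le1/2$, and set
$w_j=v_{\eps_j}$ and $\lambda_j=(1-M\sigma_{\eps_j})^{-1}$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\begin{remark}\label{rem:error}
One cannot take $\sigma_\eps=0$, contrary to \cite[Lemma~4.1(iii)]{FF}. Let
$n=1$ and let $D$ be an interval. Suppose that $p$ is nondecreasing and
constant near each endpoint of $D$, with $p'>0$ somewhere in $D$. A
function with $v'=2^{1/(p-1)}$ is a classical solution. For almost every
$x$ we have $w'(x)=v'(y)$ with $x-r\le y<x$, so that
\[
A(x,w'(x))=2^{(p(x)-1)/(p(y)-1)}.
\]
For small $\eps$, this equals $2$ near both endpoints and exceeds $2$ where
$p'>0$. For a supersolution it would have to be nonincreasing.
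\end{remark}

\section{An application: weak and viscosity solutions}
\label{sec:application}

In \cite{JLP}, Corollary~\ref{cor:main} is deduced from the fact, quoted
from potential theory, that locally bounded $\p$-superharmonic functions
are weak supersolutions. The energy inequality gives it directly.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $u$ be a continuous weak solution. If $h\in C(\ol D)$ is a weak
solution with $h\le u$ on $\partial D$, then $(h-\delta-u)_+$ has compact
support in $D$ for every $\delta>0$, and (W2) gives $h\le u$ in $D$. Thus
$u$, and likewise $-u$, is $\p$-superharmonic. By Theorem~\ref{thm:main},
$u$ is a viscosity solution.

Conversely, a viscosity solution $u$ is finite and continuous. By symmetry
it suffices to show that it is a weak supersolution. Fix $D\Subset\Om$. We
may assume that $0\le u\le M-1$ near $\ol D$, and we take $w_j$ from
Proposition~\ref{prop:energy}. For a cutoff function
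$\zeta\in C_0^\infty(D)$ with $0\le\zeta\le1$, inequality \eqref{eq:energy}
with $g=M\zeta$ gives $J(w_j,\{\zeta=1\})\le2J(M\zeta,D)$. Since $D$ and
$\zeta$ are arbitrary, \eqref{eq:lsc} shows that $u\in W^{1,\p}_\loc(\Om)$.

Now let $\vp\in C_0^\infty(D)$ with $0\le\vp\le1$, and put
$g=u+\vp-\delta$, where $\delta>0$. By Dini's theorem,
$\{g>w_j\}\subset\supp\vp$ for large $j$. As in Step~1 above,
\eqref{eq:energy} and \eqref{eq:lsc} give $J(\min\{g,u\},D)\le J(g,D)$,
that is,
\[
J(u,\{\vp>\delta\})\le J(u+\vp,\{\vp>\delta\}).
\]
Letting $\delta\to0$, we get $J(u,D)\le J(u+\vp,D)$. Replacing $\vp$ by
$t\vp$ and differentiating at $t=0$ from the right, we conclude that
$\int_DA(x,Du)\cdot D\vp\ud x\ge0$.
\end{proof}

In particular, two viscosity solutions $u_1,u_2\in C(\ol\Om)$ that agree on
$\partial\Om$ are equal. Indeed, $(u_1-\delta-u_2)_+$ has compact support
for every $\delta>0$, so (W2) gives $u_1\le u_2$, and the roles of the two
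solutions can be exchanged.

\end{document}
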